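# The degrees of freedom of the three-user MIMO broadcast channel with delayed CSIT and unequal numbers of antennas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The degrees of freedom (DoF) region of the three-user MIMO broadcast channel with delayed channel state information at the transmitter (CSIT) is studied. The transmitter has $M$ antennas and the receivers have $N_1\le N_2\le N_3$ antennas. The exact region is established whenever $M\le N_2+N_3$ or $M\ge N_1+N_2+N_3$, and hence for every $M$ if some receiver has a single antenna. In the first range the known outer-bound is in general not achievable, and one further inequality completes the region. This inequality holds for arbitrary codes, even with output feedback. It is derived from an enhanced network with virtual antennas whose resolution is adapted to the code. The matching schemes align interference by exchanging overheard signals, and they need only delayed CSIT.

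**Index Terms.** Broadcast channel, Degrees of freedom, Delayed CSIT, Interference alignment, MIMO, Shannon feedback.

## I. Introduction

Maddah-Ali and Tse showed that completely outdated CSIT increases the DoF of the broadcast channel (BC) [1]. Their converse orders the users and turns the channel into a physically degraded one. Vaze and Varanasi extended this *permutation bound* to arbitrary numbers of antennas and proved that it is the DoF region for two users [2].

Much less is known for three users. When all receivers have $N$ antennas, the sum-DoF meet the bound if $M\le 2N$ or $M\ge 3N$ [1], [3], and the whole region does if $M\le 2N$ [2]. For unequal numbers of antennas, Zhang and Wang gave inner bounds and a sufficient condition under which these meet the permutation bound [4]. For the packet erasure BC with feedback, the analogous bound is the capacity region of every three-user channel [5], [6]. In all of these results the converse is the permutation bound, and the general three-user MIMO problem has remained open.

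Our schemes for this problem resemble the retro-cooperative interference alignment of Vaze and Varanasi [7], which builds on [1]. There, two full-duplex receivers first listen and then swap what they have overheard, so that each obtains useful equations and no new interference. Optimality is proved by passing to an enhanced network with extra antennas and Shannon feedback. Here the transmitter carries out the swap on behalf of three receivers. With three receivers, two of them may hold different equations, either of which would serve the third, while no such equation is held by both. We show that this has an unavoidable cost, and we measure that cost with a suitably enhanced network.

The outcome is the exact DoF region for all antenna configurations outside the window $N_2+N_3<M<N_1+N_2+N_3$, which we leave open. For example, with four transmit antennas and receivers having one, one and three antennas, the sum-DoF equal $152/49$, whereas the permutation bound allows $28/9$.

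Two ingredients come from earlier work. Superposing the data of two users in one slot appears in the two-antenna, three-user scheme of [1]. Lemma 1 below combines the averaging step of the aligned image sets method [8] with the kernel estimate used for dimension profiles of projections [9].

Section II describes the model and Section III states the results. The outer-bound is proved in Section IV and the DoF regions are established in Sections V and VI. Section VII concludes the paper.

## II. Model of the Broadcast Channel with Delayed CSIT

### A. The Three-User MIMO BC

In the $(M,N_1,N_2,N_3)$ MIMO BC, receiver R$i$ observes
$$Y_i(t)=H_i(t)X(t)+Z_i(t),\qquad i=1,2,3,$$
where $H_i(t)\in\mathbb C^{N_i\times M}$ and $\mathbb E\|X(t)\|^2\le P$. All channel and noise entries are i.i.d. $\mathcal{CN}(0,1)$, also across time. The messages $W_1,W_2,W_3$ are independent and uniform. The receivers know all channel matrices $H(t)=(H_1(t),H_2(t),H_3(t))$. We consider two settings:

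- *delayed CSIT*: $X(t)$ depends on the messages and on $H^{t-1}=(H(1),\dots,H(t-1))$;
- *Shannon feedback*: $X(t)$ may depend in addition on all past outputs.

The DoF region is the closure of the set of limits of $(R_1,R_2,R_3)/\log P$ as $P\to\infty$, where the rates are achievable.

We assume $N_1\le N_2\le N_3\le M$. Throughout, $\{i,j,k\}=\{1,2,3\}$, and
$$N_\Sigma=N_1+N_2+N_3,\qquad m_{ij}=\min(M,N_i+N_j).$$

### B. Known Bounds

Define
$$\sigma_{ijk}=1-\frac{d_i}{N_i}-\frac{d_j}{m_{ij}}-\frac{d_k}{\min(M,N_\Sigma)},$$
and let $\mathbf D^{\rm perm}$ be the set of $d\ge0$ for which all six $\sigma_{ijk}$ are nonnegative. We use two results of [2].

1. The DoF region is contained in $\mathbf D^{\rm perm}$, also under Shannon feedback (Theorem 1 of [2] and the remark after its second proof).
2. Every point of $\mathbf D^{\rm perm}$ with a zero coordinate is achievable with delayed CSIT (Theorem 2 of [2]).

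## III. Main Results

Let $\mathcal H_i$ be the row space of $H_i(t)$. For $M\le N_\Sigma$, put
$$\nu=\min\big(M,\;N_3+(N_1+N_2-M)^+\big),\qquad \kappa=m_{13}+m_{23}-M-\nu .$$
Almost surely, $\nu$ is the dimension of $\mathcal H_3+(\mathcal H_1\cap\mathcal H_2)$, and $\nu+\kappa$ is the dimension of the larger space $(\mathcal H_1+\mathcal H_3)\cap(\mathcal H_2+\mathcal H_3)$. Hence
$$0\le\kappa\le m_{i3}-N_3,\qquad i=1,2. \tag{1}$$

### A. Outer-Bound

**Theorem 1.** Let $M\le N_\Sigma$. Every DoF triple achievable with Shannon feedback satisfies
$$m_{13}\Big(1-\frac{d_1}{N_1}\Big)+m_{23}\Big(1-\frac{d_2}{N_2}\Big)\;\ge\;\Big(2+\frac{\kappa}{M}\Big)d_3+\nu\Big(\frac{d_1}{m_{13}}+\frac{d_2}{M}\Big). \tag{2}$$

*Proof:* See Section IV. ∎

### B. DoF Regions

**Theorem 2.** If $M\le N_2+N_3$, the DoF region, with delayed CSIT as well as with Shannon feedback, is the set of $d\in\mathbf D^{\rm perm}$ such that
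$$m_{13}\,\sigma_{132}+M\sigma_{231}\;\ge\;\kappa\Big(\frac{d_3}{M}-\frac{d_1}{m_{13}}-\frac{d_2}{M}\Big). \tag{3}$$

*Proof:* Here $m_{23}=M$ and $\kappa=m_{13}-\nu$, so (3) is a rearrangement of (2). Achievability is illustrated in Section V-A and proved in the rest of Section V. ∎

**Theorem 3.** If $M\ge N_\Sigma$, the DoF region in both settings is $\mathbf D^{\rm perm}$.

*Proof:* The converse is known. Achievability is proved in Section VI. ∎

If $N_1=1$, Theorems 2 and 3 cover every $M$. They also extend to receivers with more than $M$ antennas. After each $N_i$ is replaced by $\min(N_i,M)$ one has $\kappa=0$, so the converse is the permutation bound, and the surplus antennas can be switched off.

**Corollary 1.** For every $M\ge4$, the DoF region of the $(M,1,1,M-1)$ BC is strictly smaller than $\mathbf D^{\rm perm}$. The sum-DoF of the $(4,1,1,3)$ BC are $152/49$.

*Proof:* Here $\kappa=1$. Let $\tau=(M-1)(\frac32-\frac2M)$ and $T=\tau+\frac32$. The point $(1,1,M\tau)/T$ lies in $\mathbf D^{\rm perm}$. At this point the two sides of (3) are $(M-2)/T$ and $(3M-7)/(2T)$, so (3) fails for $M\ge 4$.

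For $M=4$, inequality (3) reads $19(d_1+d_2)+9d_3\le32$, and $\sigma_{312}\ge0$ reads $3(d_1+d_2)+4d_3\le12$. The first plus ten times the second gives $d_1+d_2+d_3\le152/49$. The point $(12,8,132)/49$ lies in the region and attains this value. ∎

**Remark 1 (On the new inequality).** Consider a slot that carries data for R3 only. R3 lacks $\kappa$ equations that either R1 or R2 could supply, but that the two do not hold in common. If the version held by R1 is retransmitted, it is new interference at R2, although R2 and R3 together already know it. This wastes dimensions that the permutation bound treats as useful. The waste is avoided in slots that also carry data for R1 or R2. The bracket in (3) counts the slots for which no such data is left.

## IV. Proof of the Outer-Bound

### A. Preliminaries

Fix $P$ and a sequence of codes of length $n$ with vanishing error probability. Logarithms are to base 2. The symbol $h$ denotes entropy with respect to counting measure for discrete components and Lebesgue measure for continuous ones. All entropies are conditioned on $H^n$, which is suppressed. We write $a\lesssim b$ if $a\le b+n\,o(\log P)+n\epsilon_n$, where $\epsilon_n\to0$ for fixed $P$.

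An *observation* is a vector $A(t)X(t)+Z(t)$ with unit-variance Gaussian noise that is independent of $X(t)$, of the past and of the other noises. Apart from one explicit scale factor, every channel-dependent matrix below is a rational function of the real and imaginary parts of $H(t)$. The logarithm of the modulus of a nonzero polynomial is integrable under a Gaussian law. The norms of these matrices and of their pseudo-inverses therefore contribute only $O(1)$ per slot.

We use four standard properties.

**(P1)** Given all messages, a collection of observations and discrete variables has nonnegative entropy. This follows from the chain rule in time order, since each observation contains fresh noise.

**(P2)** If the rows of $A'$ lie in the row space of $A$, then $h(A'X+Z'\mid AX+Z)\le O(1)$. To see this, subtract $A'A^{+}(AX+Z)$, where $A^+$ is the pseudo-inverse.

**(P3)** Let the observation $O$ be part of the observation $O'$, and let their row spaces be uniformly distributed with dimensions $r\le r'$. Then, for any set $W_S$ of messages,
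$$h(O^n\mid W_S)\gtrsim \frac r{r'}\,h(O'^n\mid W_S).$$
To see this, condition slot $t$ on $W_S$ and $O'^{\,t-1}$, which can only lower the left side. By (P2), $O(t)$ and $O'(t)$ may be replaced, at cost $O(1)$, by $r$ and $r'$ antennas with i.i.d. Gaussian gains. Such antennas are exchangeable, so their joint entropy is a concave function of their number that vanishes at zero. This is the statistical equivalence argument of [2].

**(P4)** For an integer $b\ge0$, let $[x]_b$ be the dyadic cube of side $2^b$ in $\mathbb R^{2M}$ that contains $x$. If $(X,b,A)$ is such that $X$ and $A$ are independent given the conditioning variables, and these determine $b$, $[X]_b$ and $A$, then the conditional entropy of $AX+Z$ is at most
$$\mathbb E\log\det\big(\pi e(I+2M4^bAA^\dagger)\big).$$
This is the Gaussian maximum entropy bound, applied after subtracting the image of a corner of the cube.

### B. The Resolution at Which a Receiver Knows the Input

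The next lemma splits the entropy of a received signal into two parts: the cost of locating the input within a cube, and $N$ dimensions that are filled up to the size of that cube.

**Lemma 1.** Let $X\in\mathbb C^M$ satisfy $\mathbb E\|X\|^2\le P$, and let $U$ be any random variable. Let $G\in\mathbb C^{N\times M}$ and $Z\in\mathbb C^N$ have i.i.d. $\mathcal{CN}(0,1)$ entries, independent of $(X,U)$. There is an integer $b=b(X,U)\ge0$ with $h(b)=O(\log\log P)$ such that
$$h\big(b,[X]_b\mid U\big)+2N\,\mathbb E b\;\le\; h(GX+Z\mid U,G)+O(\log\log P).$$
The implied constants depend only on $M$ and $N$.

*Proof:* Let $p$ be the conditional law of $X$ given $U$. Given $(U,G)$, the density of $GX+Z$ at $y$ is $\int\pi^{-N}e^{-\|y-Gx'\|^2}p(dx')$. The vector $G(x-x')+Z$ is $\mathcal{CN}(0,(1+\|x-x'\|^2)I)$. Hence the mean over $(G,Z)$ of this density at $y=Gx+Z$ is at most
$$K(x)=\int(2+\|x-x'\|^2)^{-N}p(dx').$$
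Write $h_0=h(GX+Z\mid U,G)$. Jensen's inequality gives $h_0\ge\mathbb E\log(1/K(X))$.

Let $p_b(x)$ be the $p$-measure of the open ball of radius $2^b$ about $x$. Let $w_b=1/((b+1)(b+2))$, so that $\sum_{b\ge0}w_b=1$. Splitting the integral into dyadic shells yields
$$K(x)\le4^N\sum_{b\ge0}4^{-Nb}p_b(x)\le4^N\max_{b\ge 0}\frac{4^{-Nb}p_b(x)}{w_b}.$$
Take $b$ to be the smallest maximizer at $x=X$. Then
$$2N\,\mathbb Eb+\mathbb E\log\frac1{p_b(X)}\le h_0+2N+\mathbb E\log\frac1{w_b}. \tag{4}$$
Since $\log(1/w_b)\le b+2$ and $h_0\le N\log(\pi e(1+P))$, the same estimate gives $\mathbb Eb=O(\log P)$. Consequently
$$h(b)\le\mathbb E\log(1/w_b)\le2\log(\mathbb Eb+2)=O(\log\log P).$$

For a dyadic cube $C$ of side $2^b$, let $C^*$ be the union of $C$ and its neighbours. Then $q(b,C)=3^{-2M}w_b\,p(C^*)$ is a probability distribution on pairs $(b,C)$, and $p(C^*)\ge p_b(x)$ for $x\in C$. Therefore
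$$h(b,[X]_b\mid U)\le\mathbb E\log\frac1{q}\le\mathbb E\log\frac1{p_b(X)}+\mathbb E\log\frac1{w_b}+2M\log3 .$$
Together with (4), this proves the lemma. ∎

For $i=1,2$, apply Lemma 1 in slot $t$ with $G=H_i(t)$ and $U=U_i(t)=(W_i,Y_i^{t-1},H^{t-1})$. Call the resulting level $b_i(t)$, and let $\alpha(t)=\min(b_1(t),b_2(t))$. These levels are independent of the channel and noise of slot $t$. Define
$$c_i=\sum_t h\big(b_i(t),[X(t)]_{b_i(t)}\mid U_i(t)\big),\qquad \beta_i=2\sum_t\mathbb Eb_i(t),\qquad\gamma=2\sum_t\mathbb E\alpha(t).$$
By the chain rule and Fano's inequality,
$$\sum_th(Y_i(t)\mid U_i(t))=h(Y_i^n\mid W_i)\lesssim n(N_i\log P-R_i).$$
Lemma 1 thus gives
$$c_i+N_i\beta_i\lesssim n(N_i\log P-R_i),\qquad i=1,2. \tag{5}$$

Next let $Y=(Y_1,Y_2,Y_3)$. Fano's inequality and (P1) give
$$nR_3\lesssim h(Y^n\mid W_1,W_2)\le\sum_th\big(Y(t)\mid U_1(t),U_2(t)\big).$$
In slot $t$, reveal $(b_i,[X]_{b_i})$ for $i=1,2$. These pairs determine $[X]_\alpha$. Applying (P4) to the channel matrix, which has rank $M$,$$nR_3\lesssim c_1+c_2+M\gamma. \tag{6}$$

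### C. The Enhanced Network

Let $G(t)$ be the following matrix.

- If $N_1+N_2\le M$, it consists of the first $M-N_1-N_2$ rows of $H_3(t)$.
- Otherwise, its rows form a basis of $\mathcal H_1\cap\mathcal H_2$.

Let $\mathcal G$ be its row space, and put $v=\dim\mathcal G$ and $v_i=\dim(\mathcal G+\mathcal H_i)$. In both cases, almost surely,
$$\mathcal G+\mathcal H_1+\mathcal H_2=\mathbb C^M,\qquad v_1+v_2-v=M,\qquad v_3=\nu,\qquad\mathcal G\subseteq\mathcal H_i+\mathcal H_3\ \ (i=1,2). \tag{7}$$

We add two groups of virtual antennas,
$$Y_0(t)=G(t)X(t)+Z_0(t),\qquad\tilde Y(t)=2^{-\alpha(t)}H_3(t)X(t)+\tilde Z(t),$$
whose outputs are not fed back. The genie signal is
$$V(t)=\big(b_1(t),b_2(t),Y_0(t),\tilde Y(t)\big).$$
Thus the genie supplies the output of R3 only down to the finer of the two resolutions $2^{b_1(t)}$ and $2^{b_2(t)}$. The proof rests on the submodularity inequality
$$h(V^n,Y_1^n)+h(V^n,Y_2^n)\ge h(V^n,Y_1^n,Y_2^n)+h(V^n). \tag{8}$$

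*The left side of (8).* For $i=1,2$,
$$h(V^n,Y_i^n)\le nR_i+\sum_th\big(V(t),Y_i(t)\mid U_i(t)\big).$$
In slot $t$, reveal $(b_i,[X]_{b_i})$ and the other level. Summed over $t$, this costs at most $c_i+n\,O(\log\log P)$.

What remains is an observation whose matrix stacks $2^{-\alpha}H_3$, $G$ and $H_i$. By (7) this matrix has rank $m_{i3}$. Its last two blocks together have rank $v_i$, so at most $v_i$ of its singular values exceed $2^{-\alpha}\|H_3\|$. By (P4), the entropy of the observation is at most
$$2v_i\,\mathbb Eb_i+2(m_{i3}-v_i)\,\mathbb E(b_i-\alpha)+O(1).$$
Hence
$$h(V^n,Y_i^n)\lesssim nR_i+c_i+m_{i3}\beta_i-(m_{i3}-v_i)\gamma. \tag{9}$$

*The first term on the right of (8).* By (7) and (P2), adjoining $Y_3^n$ increases this term by at most $O(n)$. All messages are then decodable, so (P1) gives
$$h(V^n,Y_1^n,Y_2^n)\gtrsim n(R_1+R_2+R_3). \tag{10}$$

*The second term on the right of (8).* Put $B=H_3G^+$. The matrix $H_3-BG$ has rank $\nu-v$. Let $\Gamma$ be the orthogonal projection onto its column space. Then
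$$Y_3-BY_0-\Gamma(2^\alpha\tilde Y-BY_0)=Z_3-(I-\Gamma)BZ_0-2^\alpha\Gamma\tilde Z .$$
Given $\alpha$ and $H$, the right side has covariance at most $(1+\|B\|^2)I+4^\alpha\Gamma$. Therefore $h(Y_3^n\mid V^n)\lesssim(\nu-v)\gamma$.

Also $h(V^n,Y_3^n)\ge h(Y_0^n,Y_3^n)$, because the levels are discrete and $\tilde Z^n$ is independent of all other variables.

The row spaces involved are uniformly distributed, by the unitary invariance of $H(t)$. Alternating Fano's inequality with (P3), and ending with (P1), we obtain
$$\begin{aligned}
h(Y_0^n,Y_3^n)&\gtrsim nR_3+\frac{\nu}{m_{13}}\,h(Y_0^n,Y_1^n,Y_3^n\mid W_3)\\
&\gtrsim nR_3+\frac{\nu}{m_{13}}\Big(nR_1+\frac{m_{13}}{M}\,h(Y_0^n,Y^n\mid W_1,W_3)\Big)\\
&\gtrsim nR_3+\nu n\Big(\frac{R_1}{m_{13}}+\frac{R_2}{M}\Big).
\end{aligned}$$
Denote the last expression by $\Phi$. We have shown that
$$h(V^n)\gtrsim\Phi-(\nu-v)\gamma. \tag{11}$$

### D. Combining the Estimates

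Insert (9)–(11) into (8). By (7), the terms in $\gamma$ combine with coefficient
$$(m_{13}-v_1)+(m_{23}-v_2)-(\nu-v)=\kappa .$$
Thus
$$\sum_{i=1}^2(c_i+m_{i3}\beta_i)\gtrsim nR_3+\Phi+\kappa\gamma .$$
Bounding $\gamma$ from below by (6) gives
$$\sum_{i=1}^2\Big[\Big(1+\frac\kappa M\Big)c_i+m_{i3}\beta_i\Big]\gtrsim\Big(1+\frac\kappa M\Big)nR_3+\Phi .$$
By (1), $m_{i3}\ge N_i+\kappa$, so $1+\kappa/M\le m_{i3}/N_i$. Since $c_i\ge0$, inequality (5) bounds the left side by $\sum_{i}m_{i3}\,n(\log P-R_i/N_i)$. Dividing by $n\log P$, and letting first $n$ and then $P$ grow, proves (2). ∎

## V. Proof of Theorem 2

The schemes are linear and have finite length. A *form* is a linear function of the data symbols whose coefficients depend on past channels. We omit the noise and the scaling needed for the power constraint. As usual, if each receiver can almost surely solve for its symbols, then coding over many blocks achieves the corresponding DoF.

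### A. A Scheme for the $(4,1,1,3)$ MIMO BC

We deliver $(4,4,40)$ symbols in 16 slots. This achieves $(\frac14,\frac14,\frac52)$, which meets (3) with equality.

The first phase has ten slots, each carrying four new symbols $c(t)$ for R3. In slot 1 the four symbols $a$ of R1 are added to $c(1)$. The four forms $H_3(1)a$ and $H_1(1)c(1)$ would let R1 find $a$ and let R3 find $c(1)$. In each of slots 3 to 6, R3 lacks one equation, for which the output $Y_1(t)$ serves. Let $u_1$ collect these eight forms, of which R1 already knows four. Slot 2 and slots 7 to 10 are used in the same way with R2, and produce a vector $u_2$.

In the second phase, random combinations of $u_1$ are sent for two slots, and then random combinations of $u_2$ for two slots. R2 overhears two forms of $u_1$, and R1 overhears two forms of $u_2$.

The third phase sends random combinations of these four overheard forms for two slots. R1 cancels the two that it holds. It now has four equations in the four entries of $u_1$ that it lacked, so it decodes, and so does R2. R3 learns all four overheard forms. It can then invert every slot of the second phase, which gives it $u_1$ and $u_2$.

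### B. Exchanging Overheard Signals

Let $\mathcal Y_i$ be the span of the forms received so far by R$i$. Let $\mathcal A_i$ be the sum of $\mathcal Y_i$ and the span of the data symbols of R$i$. A form in $\mathcal A_i$ causes no new interference at R$i$. Moreover, R$i$ can decode exactly when the quotient $Q_i=\mathcal A_i/\mathcal Y_i$ is zero.

**Lemma 2.** Suppose that after a first phase there are subspaces
$$\mathcal U_{ij}=\mathcal U_{ji}\subseteq\mathcal A_i\cap\mathcal A_j,\qquad\mathcal U_0\subseteq\mathcal A_1\cap\mathcal A_2\cap\mathcal A_3 .$$
Suppose that, for each $i$, the images of $\mathcal U_{ij}$, $\mathcal U_{ik}$ and $\mathcal U_0$ together span $Q_i$ and have dimensions at most $\delta_{ij}$, $\delta_{ik}$ and $\delta_{i0}$. Let $n_{ij}=n_{ji}$ and $n_0$ be nonnegative integers such that, for all orderings $(i,j,k)$,
$$\delta_{ij}\le m_{ik}\,n_{ij}, \tag{12}$$
$$\delta_{i0}+(\delta_{ij}-N_in_{ij})^++(\delta_{ik}-N_in_{ik})^+\le N_in_0. \tag{13}$$
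Then all receivers can decode almost surely after $n_{12}+n_{13}+n_{23}+n_0$ further slots.

*Proof:* For each pair $\{i,j\}$, use $n_{ij}$ slots in which every antenna sends an independent random element of $\mathcal U_{ij}$. The forms that R$k$ overhears in these slots lie in $\mathcal A_i\cap\mathcal A_j$ and now also in $\mathcal Y_k$. Add them to $\mathcal U_0$.

The new $Q_i$ is a quotient of the old one. R$i$ has received $N_in_{ij}$ generic elements of $\mathcal U_{ij}$, so the dimension of the new $Q_i$ is at most the left side of (13). Together, R$i$ and R$k$ have received $m_{ik}n_{ij}$ generic elements of $\mathcal U_{ij}$. By (12), these span the image of $\mathcal U_{ij}$. Hence the enlarged $\mathcal U_0$ spans the new $Q_i$.

Finally, send random elements of the enlarged $\mathcal U_0$ for $n_0$ slots. R$i$ obtains $N_in_0$ generic elements of $Q_i$, which span it by (13). ∎

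We call $\delta_{ij}-N_in_{ij}$ and $\delta_{ik}-N_in_{ik}$ the *deficits* of R$i$. Removing the positive parts from (13) gives
$$\delta_{i0}+\delta_{ij}+\delta_{ik}\le N_i(n_0+n_{ij}+n_{ik}). \tag{14}$$
Inequality (14) implies (13) if both deficits are nonnegative. It also implies (13) if $\delta_{i0}=0$, $n_0\ge0$, and each deficit is at most $N_in_0$.

### C. The First Phase

From now on $m_{23}=M$. Write $m=m_{12}$ and $\mu=m_{13}$, so that $\kappa=\mu-\nu$. Every slot of the first phase carries new symbols, so the contributions of different slots to the numbers $\delta$ add up.

*Superposed slots.* A slot of type $(j,i)$, where $(j,i)$ is one of $(2,1)$, $(3,1)$, $(3,2)$, has $X=a_j+a_i$. Here $a_j$ holds $M$ symbols for R$j$, and $a_i$ holds $m_{ij}$ symbols for R$i$ on the first $m_{ij}$ antennas.

Put the forms $H_ia_j$ and $H_ja_i$ into $\mathcal U_{ij}$. They lie in $\mathcal A_i\cap\mathcal A_j$. With them, R$i$ knows $H_ia_i$ and $H_ja_i$, and therefore $a_i$. Likewise R$j$ knows $H_ia_j$ and $H_ja_j$, so it lacks only the last $M-m_{ij}$ entries of $a_j$.

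If $m_{ij}<M$, then $\{j,k\}=\{2,3\}$, so R$j$ and R$k$ can jointly invert the channel. Each of the last $M-m_{ij}$ entries of $a_j$ is an entry of $X$, and is therefore the sum of a form in $\mathcal Y_j$ and a form in $\mathcal Y_k$. The latter form lies in $\mathcal A_j\cap\mathcal Y_k$, and we put it into $\mathcal U_{jk}$.

The slot thus adds $m_{ij}$ to each of $\delta_{ij}$ and $\delta_{ji}$, and adds $M-m_{ij}$ to $\delta_{jk}$.

*Plain slots.* A plain slot carries $M$ symbols for R3. The forms received by both R1 and R2 go into $\mathcal U_0$ and add $\nu-N_3$ to $\delta_{30}$. R3 needs $M-\nu=\kappa+(M-\mu)$ more forms. We may take all of them from R2 and put them into $\mathcal U_{23}$. Alternatively, we may take $\kappa$ from R1 for $\mathcal U_{13}$ and the other $M-\mu$ from R2. In either case only $\delta_{31}$ and $\delta_{32}$ increase further.

### D. General Case

It suffices to achieve the vertices of the region. Those with a zero coordinate are covered by Section II-B, so let $d$ be a vertex with positive coordinates.

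**Lemma 3.** At least one of the following holds:

(i) $\kappa>0$ and (3) is an equality;

(ii) $\sigma_{123}=\sigma_{312}=0$, $d_2\le d_3$ and $d_1/\mu\le d_3/M$.

*Proof:* Suppose that (i) fails. Inequality (3) is redundant if $\kappa=0$. Also $\sigma_{231}\ge\sigma_{213}$ and $\sigma_{321}\ge\sigma_{312}$. Hence three independent constraints among $\sigma_{123},\sigma_{132},\sigma_{213},\sigma_{312}\ge0$ are tight. If $\mu=M$, then $\sigma_{132}\ge\sigma_{123}$ is redundant too, and the other three are tight.

If $\mu<M$, then $\mu=N_1+N_3$, $m=N_1+N_2$ and $0<M-\mu\le N_2-N_1$. To prove $\sigma_{123}=\sigma_{312}=0$, we need only treat the case $\sigma_{132}=\sigma_{213}=0$. The inequalities $\sigma_{312}\ge\sigma_{132}$ and $\sigma_{123}\ge\sigma_{213}$ then give
$$\frac{d_3}{N_3^2}\le\frac{d_1}{N_1^2}\le\frac{d_2}{N_2^2}.$$
On the other hand, $\sigma_{123}\ge\sigma_{132}$ gives
$$\frac{d_3}{d_2}\ge\frac{\mu(M-m)}{m(M-\mu)}\ge\frac{N_3^2-N_1^2}{N_2^2-N_1^2}\ge\frac{N_3^2}{N_2^2}.$$
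So all these inequalities are equalities, and $\sigma_{123}=\sigma_{312}=0$.

We must have $N_3<M$. Otherwise $\sigma_{312}=0\le\sigma_{123}$ would force $N_1=M$, and all the constraints would coincide. Now $\sigma_{312}\le\sigma_{213}$ and $\sigma_{312}\le\sigma_{132}$ yield
$$d_3\Big(\frac1{N_3}-\frac1M\Big)\ge d_2\Big(\frac1{N_2}-\frac1M\Big),\qquad d_3\Big(\frac1{N_3}-\frac1\mu\Big)\ge d_1\Big(\frac1{N_1}-\frac1\mu\Big).$$
The first inequality gives $d_3\ge d_2$. The second gives $d_3\ge d_1$, which suffices if $\mu=M$. If $\mu<M$, it gives $d_3\ge d_1N_3^2/N_1^2$, and so $\mu d_3\ge2N_3d_1\ge Md_1$. ∎

All counts below are rational and are normalized to a total duration of one. A common multiplier makes them integers.

*The first phase.* Put $t_3=d_3/M$ and
$$e=\Big(t_3-\frac{d_1}\mu-\frac{d_2}M\Big)^+,\qquad z=\frac{\mu}{\mu+m}\Big(\frac{d_1}\mu+\frac{d_2}M-t_3\Big)^+,$$
$$x_1=\frac{d_1-mz}{\mu},\qquad x_2=\frac{d_2}M-z .$$
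Use $e$ plain slots, and $z$, $x_1$, $x_2$ slots of types $(2,1)$, $(3,1)$, $(3,2)$, respectively.

If $z>0$, the bracket in (3) is negative, so alternative (ii) of Lemma 3 holds. It gives $z\le d_1/(\mu+m)$ and $z\le d_2/M$. Hence $x_1,x_2\ge0$ in all cases. Since $x_1+x_2+e=t_3$, the phase lasts $t_3+z$ and carries exactly $d_i$ symbols for R$i$.

The plain slots produce $\kappa e$ forms that may be taken from either R1 or R2. Take $y_2=\min(\kappa e,\mu\sigma_{132})$ of them from R2 and $y_1=\kappa e-y_2$ from R1. Inequality (3) ensures that
$$y_1\le M\sigma_{231}. \tag{15}$$
The resulting counts are
$$\begin{gathered}
\delta_{12}=\delta_{21}=mz,\qquad\delta_{13}=d_1-mz,\qquad\delta_{23}=d_2-mz,\qquad\delta_{10}=\delta_{20}=0,\\
\delta_{31}=\delta_{13}+y_1,\qquad\delta_{32}=\mu x_2+(M-\mu)t_3+y_2,\qquad\delta_{30}=(\nu-N_3)e .
\end{gathered}$$

*The remaining phases.* Choose
$$n_{12}=\frac{mz}{\mu},\qquad n_{23}=1-t_3-z-\frac{d_1}{N_1},\qquad n_{13}=\max\Big(\frac{\delta_{13}}m,\frac{\delta_{31}}M\Big),$$
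and set $n_0=1-t_3-z-n_{12}-n_{13}-n_{23}$.

*Verification of (12).* The four conditions on $n_{12}$ and $n_{13}$ hold by definition. The other two follow from
$$m\,n_{23}-\delta_{23}=m\,\sigma_{123}\ge0,\qquad\mu\,n_{23}-\delta_{32}=\mu\,\sigma_{132}-y_2\ge0 . \tag{16}$$

*Verification of (14).* For R1 it holds with equality, by the choice of $n_{23}$.

For R2 it is equivalent to $n_{13}\le1-t_3-z-d_2/N_2$. The quantity $\delta_{13}/m$ obeys this bound because $\sigma_{213}\ge0$. If $y_1=0$, then $\delta_{31}/M\le\delta_{13}/m$. If $y_1>0$, then $z=0$, and $\delta_{31}/M$ obeys the bound by (15).

For R3, we have $\delta_{30}+\delta_{31}+\delta_{32}=d_3-N_3e$ and $t_3+z+n_{12}-e=d_1/\mu+d_2/M$. So (14) is equivalent to $\sigma_{312}\ge0$.

*Verification of (13) and of $n_0\ge0$.* There are two cases.

*Case 1: alternative (i) of Lemma 3 holds, or $n_{13}>\delta_{13}/m$.* We claim that
$$z=0,\qquad\delta_{32}=\mu n_{23},\qquad\delta_{31}=Mn_{13}.$$
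Under (i), we have $z=0$, $y_2=\mu\sigma_{132}$ and $y_1=M\sigma_{231}$. Then $\delta_{31}/M=1-t_3-d_2/N_2\ge\delta_{13}/m$, and the claim follows from (16). If instead $n_{13}>\delta_{13}/m$, then $y_1>0$. This forces $z=0$ and $y_2=\mu\sigma_{132}$, and the claim follows again.

Both deficits of R3 are therefore nonnegative. So (13) holds for R3, and in particular $n_0\ge0$. For R1 and R2 one of the two deficits is zero, so (14) implies (13).

*Case 2: otherwise.* Now $n_{13}=\delta_{13}/m$. Also $\sigma_{123}=0$, so $n_{23}=\delta_{23}/m$. All deficits of R1 and R2 are nonnegative, so (13) holds for these two receivers. It follows that $n_0\ge0$ and
$$N_1n_0\ge(m-N_1)n_{13},\qquad N_2n_0\ge(m-N_2)n_{23}. \tag{17}$$

If $m=M$, then $\delta_{31}\ge\delta_{13}=Mn_{13}$ and $\delta_{32}\ge Mx_2=\delta_{23}=Mn_{23}$. The deficits of R3 are then nonnegative.

If $m<M$, then $m=N_1+N_2$ and $\delta_{30}=0$. By (12) and (17), the two deficits of R3 are at most
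$$(M-N_3)n_{13}\le N_2n_{13}\le N_1n_0\qquad\text{and}\qquad(\mu-N_3)n_{23}\le N_1n_{23}\le N_2n_0,$$
respectively. Each is therefore at most $N_3n_0$.

In either subcase, (13) holds for R3. Lemma 2 now shows that $d$ is achievable. ∎

## VI. Proof of Theorem 3

This case parallels the three-user erasure BC of [5], [6], and needs no superposition. Switch off transmit antennas so that $M=N_\Sigma$. Then $m_{ik}=M-N_j$. Let $d$ be a vertex of $\mathbf D^{\rm perm}$.

Use $t_i=d_i/M$ slots that each carry $M$ new symbols for R$i$, and put the forms that R$j$ overhears in them into $\mathcal U_{ij}$. Then $\delta_{ij}=N_jt_i$ and $\delta_{i0}=0$. Choose
$$n_{ij}=\max\Big(\frac{N_jt_i}{M-N_j},\frac{N_it_j}{M-N_i}\Big),\qquad n_0=1-t_1-t_2-t_3-n_{12}-n_{13}-n_{23}.$$
Condition (12) holds by definition.

With $w_i=(M-N_i)t_i/N_i$, inequality (14) for R$i$ reads
$$t_1+t_2+t_3+n_{jk}+w_i\le1 .$$
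This is the pair of constraints $\sigma_{ijk}\ge0$ and $\sigma_{ikj}\ge0$.

Let $\Pi=\prod_l(M-N_l)$, and let the largest of the $w_l$ be $w=w_i$. In general
$$n_{ij}=\frac{N_iN_j\max(w_i,w_j)}{(M-N_i)(M-N_j)},$$
so (14) for this receiver gives
$$n_0\ge w-n_{ij}-n_{ik}=\frac{wN_jN_k(M+N_i)}{\Pi}\ge\frac{wN_1N_2N_3}{\Pi}\ge 0. \tag{18}$$

Now let R$i$ be any receiver. If both its deficits are nonnegative, then (13) follows from (14). Suppose instead that $N_kt_i<N_in_{ik}$. Then $n_{ik}$ must equal the second term of its maximum, $N_it_k/(M-N_i)$, and hence
$$t_i<\frac{N_i^2\,w}{(M-N_i)(M-N_k)} .$$
By (18), the other deficit of R$i$ satisfies
$$N_jt_i-N_in_{ij}\le\frac{N_jN_kt_i}{M-N_j}\le N_i\,\frac{wN_1N_2N_3}{\Pi}\le N_in_0 .$$
So (13) holds, and Lemma 2 completes the proof. ∎

## VII. Conclusion

The DoF region of the three-user MIMO BC with delayed CSIT was determined for $M\le N_2+N_3$ and for $M\ge N_1+N_2+N_3$. In both ranges, output feedback adds nothing to delayed CSIT. In the first range the region has, in general, a facet beyond the permutation bound. That facet accounts for overheard equations that are interchangeable for the strongest receiver but are not shared by the other two.

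The $N_1-1$ values of $M$ strictly between $N_2+N_3$ and $N_1+N_2+N_3$ are not settled here. Theorem 1 is valid for them, but we do not claim that it is tight, and the superposed slots of Section V-C no longer apply because no two receivers can jointly invert the channel.
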